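\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem*{teor*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Ha}{\mathcal H}
\newcommand{\jj}{\mathbf j}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Heat kernels and mean curvature flow of vortices]{Heat kernels and mean curvature flow\\ of vortices past singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
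\keywords{Diffusion generated motion, codimension two, Brakke flow, monotonicity formula}

\begin{document}

\begin{abstract}
We prove that the Ruuth--Merriman--Xin--Osher algorithm, which alternates heat flow and normalization of a planar vector field, leads for all times to a Brakke flow of codimension two, in every dimension $n\ge3$. Earlier convergence results stop at the first singularity. The proof is based on an exact monotonicity formula for the discrete evolution and on a relation between the heat flow of a unit vector field and the first variation of its vortex set.
\end{abstract}

\maketitle

\section{Introduction}

For hypersurfaces, the approximation of mean curvature flow by diffusion and thresholding is understood globally in time, thanks to the comparison principle. In codimension two there is no such principle for the algorithm. To our knowledge, its behavior after the first singularity has been an open problem since it was proposed in \cite{RMXO}.

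This paper makes two contributions. The first is a monotonicity formula of Huisken--Struwe type which holds for the algorithm itself, with no error term (Proposition \ref{mono}). The second is the convergence of the algorithm to a Brakke flow for all times (Theorem \ref{MAIN}). The only assumption is the natural logarithmic bound on the initial energy.

\subsection{Flows of codimension two}
We work on the torus $\T^n=\R^n/\mathbb Z^n$, $n\ge3$, and regard functions on it as periodic functions on $\R^n$. We write $P_t=e^{t\Delta}$ and $g_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t}$. For $v,w\in\R^2$ we set $v\times w=v^1w^2-v^2w^1$. Weak solutions are understood in the integral form of Brakke's definition \cite{Brakke}.

\begin{defin}
A family $(\nu_t)_{t\ge0}$ of finite measures on $\T^n$ is a Brakke flow of codimension two if the following holds. For a.e.\ $t$, $\nu_t$ is the weight of a rectifiable $(n-2)$-varifold whose generalized mean curvature $H$ is normal, $H\in L^2(d\nu_t\,dt)$, and for all $0\le t_1<t_2$ and all smooth $\phi(x,t)\ge0$
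\begin{equation}\label{brakke}
\int\phi\,d\nu_{t_2}-\int\phi\,d\nu_{t_1}\le\int_{t_1}^{t_2}\!\!\int\big(\p_t\phi+H\cdot\nabla\phi-\phi|H|^2\big)\,d\nu_t\,dt .
\end{equation}
\end{defin}

\subsection{Diffusion driven motion by mean curvature}
Fix a time step $h\in(0,1)$ and a measurable $u_0:\T^n\to\mathbb S^1$. The algorithm of \cite{RMXO} repeats two operations:
\begin{itemize}
\item diffusion: $v_k=P_hu_k$;
\item normalization: $u_{k+1}=v_k/|v_k|$, with any measurable choice of a unit vector where $v_k=0$.
\end{itemize}
The moving object is the vortex set, around which $u_k$ winds.

With $\{-1,1\}$ in place of $\mathbb S^1$ this is the scheme of Merriman, Bence and Osher \cite{MBO}, whose convergence is due to Evans \cite{Evans} and to Barles and Georgelin \cite{BG}. Esedo\=glu and Otto \cite{EO} found its variational structure. Laux and Otto \cite{LO1,LO2} used that structure to obtain weak solutions for several phases, assuming that the energies converge.

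In codimension two, the closest result is that of Laux and Yip \cite{LY}. They proved convergence for filaments in $\R^3$ as long as a smooth flow exists. A global theory is available for a different approximation, the parabolic Ginzburg--Landau equation. It is due to Bethuel, Orlandi and Smets \cite{BOS}, who built on work of Ilmanen \cite{Ilmanen}, Ambrosio and Soner \cite{AS} and Lin and Rivi\`ere \cite{LR}. We use several of their ideas and indicate them where they occur.

\subsection{Diffusion driven motion of vortices past singularities}
Capogna, Citti and Senni Guidotti Magnani \cite{CCS} extract mean curvature from the heat flow of a characteristic function by integrating by parts against the kernel and using its scaling. They also observe that the resulting expansion can serve as a weak definition of curvature where the classical one fails. Proposition \ref{expansion} below plays a similar role for unit vector fields and at the singularities of the flow. Their passage to the limit relies on comparison and nonlinear semigroups, which are not available here.

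Set
$$E_h(u)=\frac1h\int u\cdot(u-P_hu)\,dx,\qquad e_k=\frac{1-|v_k|}{h},\qquad V_k=\frac{(1-|v_k|)^2}{h}.$$
The function $e_k$ is the energy density, and $V_k$ plays the part of the Ginzburg--Landau potential. A vortex of unit area has energy close to $\ell=\pi|\log h|$. We therefore assume throughout that
\begin{equation}\label{hyp}
E_h(u_0)\le M\ell,
\end{equation}
where $u_0$ may depend on $h$, and we consider the measures $\mu^h_t=\ell^{-1}e_{[t/h]}\,dx$.

In Section 2 we recall a compactness theorem for Jacobians and study a single step of the algorithm. In Section 3 we observe that, in similarity variables, one step is a step of the same algorithm for the Ornstein--Uhlenbeck semigroup. This gives a discrete form of the formulas of Huisken \cite{Huisken} and Struwe \cite{Struwe}.

\begin{prop}\label{mono}
For $z=(x,k)$ and $2\le m\le k$, the quantity $\Theta(z,m)$ defined in \eqref{Theta} is nondecreasing in $m$. Moreover
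\begin{gather}
mh\,P_{(m-1)h}e_{k-m}(x)\le\Theta(z,m)\le4mh\,P_{(m-1)h}e_{k-m}(x),\label{compare}\\
\sum_{i=2}^{m-1}h\,P_{(i-1)h}V_{k-i}(x)\le4\,\Theta(z,m).\label{potential}
\end{gather}
\end{prop}

In Section 4 we show that vortices are absent where $\Theta$ is a small multiple of $\ell$.

\begin{prop}\label{clear}
There is $\eta=\eta(n)>0$ with the following property. Let $\tau>0$, and let $\mathcal U\subset\T^n\times(\tau,\infty)$ be bounded and open. Suppose that, along a sequence $h\to0$, one has $\Theta((x,k),[\tau/h])\le\eta\ell$ whenever $(x,kh)\in\mathcal U$. Then $|v_{[t/h]}(x)|\to1$ locally uniformly in $\mathcal U$.
\end{prop}

Section 5 contains the counterpart of the curvature expansion of \cite{CCS}. It is an integrated identity, and requires no regularity of the vortex set. Let
$$D_k=\frac{u_{k+2}-u_k}{h},\qquad (S_k)_{ij}=-u_{k+1}\cdot\p_i\p_jv_k .$$

\begin{prop}\label{expansion}
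One has $\|S_k\|_{L^1}\le CM\ell$. For every smooth function $\phi$ and every smooth vector field $X$,
\begin{align}
\int\phi\,\frac{e_{k+1}-e_k}{h}&=-\frac12\int\phi\,|v_{k+1}||D_k|^2-\int(e_kI-2S_k):\nabla^2\phi+O(\sqrt h\,\ell),\label{localenergy}\\
\int D_k\cdot(X\cdot\nabla)v_{k+1}&=\int(e_{k+1}I-2S_k):\nabla X+O(\sqrt h\,\ell),\label{firstvar}
\end{align}
uniformly in $k$.
\end{prop}

In Section 6 we pass to the limit and obtain the main result.

\begin{teor}\label{MAIN}
Let $n\ge3$ and assume \eqref{hyp}. Every sequence $h\to0$ has a subsequence along which $\mu^h_t$ converges weakly to a measure $\mu_t$ for every $t\ge0$, and the following hold.
\begin{enumerate}
\item $\mu_t=|P_ta_0|^2dx+\nu_t$, where $a_0\in L^2(\T^n;\R^n)$ is curl free and $(\nu_t)_{t\ge0}$ is a Brakke flow of codimension two. If $\mu_0$ is singular with respect to Lebesgue measure, then $a_0=0$.
\item $|v_{[t/h]}(x)|\to1$ locally uniformly in $\T^n\times(0,\infty)$ outside the support of $d\nu_t\,dt$.
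\item For every $t\ge0$, the Jacobians of $v_{[t/h]}$ converge to $\pi Z_t$, where $Z_t$ is an integral $(n-2)$-cycle with $\|Z_t\|\le\nu_t$. Moreover $Z_{t_2}-Z_{t_1}$ bounds an integral current of mass at most $CM\sqrt{t_2-t_1}$.
\end{enumerate}
\end{teor}

Statement (3) prevents the flow from vanishing abruptly while it carries vortices. For the usual initial data there is no diffuse part, and the flow continues the classical one.

\begin{cor}\label{smooth}
Let $\Gamma\subset\T^n$ be a smooth closed oriented submanifold of codimension two. Let $u_0$ be smooth off $\Gamma$, wind once around $\Gamma$, and satisfy $|\nabla u_0|\le\dist(\cdot,\Gamma)^{-1}+C$. Then \eqref{hyp} holds, and every limit $(\mu_t)_{t\ge0}$ is a Brakke flow with $\mu_0=\Ha^{n-2}|_\Gamma$ and $Z_0=\Gamma$. As long as the smooth flow $\Gamma_t$ of $\Gamma$ exists, $\mu_t=\Ha^{n-2}|_{\Gamma_t}$.
\end{cor}

\begin{rem}
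We do not claim that $\nu_t$ has integer density, or that the limit is independent of the subsequence after a singularity. For Ginzburg--Landau vortices, integrality can fail even in the stationary case \cite{PS}.
\end{rem}

\section{Jacobians and one step of the algorithm}

\subsection{Compactness of Jacobians}
The Jacobian of a map $w$ with values in $\R^2$ is the form $dw^1\wedge dw^2$, viewed as a current of codimension two. We use the following theorem of Jerrard and Soner \cite{JS}; see also \cite{ABO}. It is stated with Ginzburg--Landau parameter $\sqrt h$.

\begin{teor*}
Let $U\subset\R^d$ be open and bounded, and let $\kappa>0$. Suppose that the maps $w^h\in H^1(U;\R^2)$ satisfy
$$\mathcal E_h(U):=\frac1\ell\int_U\Big(|\nabla w^h|^2+\frac\kappa h\,(1-|w^h|^2)^2\Big)\le C.$$
Then a subsequence of their Jacobians converges in distributions to $\pi Z$, where $Z$ is an integer multiplicity rectifiable $(d-2)$-current without boundary in $U$. Along it, $\|Z\|(U')\le\liminf\mathcal E_h(U')$ for every open $U'\subset U$.
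\end{teor*}

\subsection{Diffusion of a unit vector field}
In the next lemma $T_s=e^{-sN}$ is either the heat semigroup on $\T^n$ or the Ornstein--Uhlenbeck semigroup on $\R^n$. In the second case the measure is the standard Gaussian $\gamma$, and $N=-\Delta+\xi\cdot\nabla$. In both cases $\|\cdot\|$ is the $L^2$ norm, $\nabla^*$ is the adjoint of the gradient, and $N=\nabla^*\nabla$. We set $Q_s(f)=\langle f,f-T_sf\rangle$.

\begin{lemma}\label{step}
Let $|f|=1$ and $F=T_sf$, and let $f'$ be a unit vector field with $F=|F|f'$. Then
\begin{gather}
s|\nabla F|^2\le1-|F|,\qquad s\big|\nabla|F|\big|^2\le C(1-|F|)^{3/2},\label{grad}\\
|f-F|^2=(1-|F|)^2+|F||f'-f|^2,\qquad|f'-f|\le2|f-F|,\label{pyth}\\
Q_s(f')=Q_s(f)-\int|F||f'-f|^2-\|T_{s/2}(f'-f)\|^2,\label{diss}\\
\int(1-|F|)\le Q_s(f)\le2\int(1-|F|),\qquad Q_s(f)\le s\|\nabla F\|^2+2\|f-F\|^2.\label{equiv}
\end{gather}
Moreover $|f\times F|^2\le|F||f'-f|^2$, and there is a vector field $\jj$ such that
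\begin{equation}\label{current}
f\times F=-s\nabla^*\jj,\qquad s\|\jj-F\times\nabla F\|^2\le C\|f-F\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $F(x)=\mathbb E f(Y)$ with $Y=cx+\sqrt\kappa\,\zeta$, where $\zeta$ is a standard Gaussian vector. For both semigroups $c^2/\kappa\le1/(2s)$, and $\nabla F=c\kappa^{-1/2}\mathbb E[\zeta\otimes f(Y)]$. Bessel's inequality gives $2s|\nabla F|^2\le1-|F|^2$.

The variable $y=1-f'(x)\cdot f(Y)$ lies in $[0,2]$ and has mean $1-|F|$. Since $\nabla|F|=-c\kappa^{-1/2}\mathbb E[\zeta y]$ a.e., H\"older's inequality with exponents $4$ and $4/3$ completes the proof of \eqref{grad}.

Formula \eqref{pyth} and the bound on $f\times F$ are elementary. To get \eqref{diss}, expand $Q_s(f')$ and use $2(f'-f)\cdot F=|F||f'-f|^2$. The first part of \eqref{equiv} follows from $f\cdot F\le|F|$ and $Q_s(f)\le Q_{2s}(f)=1-\|F\|^2$. The second follows from the spectral theorem and the inequality $1-e^{-y}\le ye^{-2y}+2(1-e^{-y})^2$.

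Finally set $\jj=s^{-1}\int_0^sT_rf\times\nabla T_{s-r}f\,dr$. Integrating the derivative of $r\mapsto T_rf\times T_{s-r}f$ over $(0,s)$ gives the identity in \eqref{current}. The difference $\jj-F\times\nabla F$ is the average over $r$ of
$$(T_rf-F)\times\nabla F+T_rf\times\nabla(T_{s-r}f-F).$$
By the spectral theorem, $\|T_rf-F\|\le\|f-F\|$ and $\|\nabla(T_rf-F)\|\le r^{-1/2}\|f-F\|$ for $0<r<s$. Since $|\nabla F|\le s^{-1/2}$, the estimate follows.
\end{proof}

Identity \eqref{diss} is the variational structure found in \cite{EO,LY}. On the torus it gives $E_h(u_k)\le M\ell$ for every $k$, and
\begin{equation}\label{global}
\frac1h\sum_{k\ge0}\Big(\int|v_k||u_{k+1}-u_k|^2+\|P_{h/2}(u_{k+1}-u_k)\|^2\Big)\le M\ell .
\end{equation}

\section{A monotonicity formula in discrete time}

From here to the end of Section 4, $T_s$ is the Ornstein--Uhlenbeck semigroup. Fix $z=(x_0,k_0)$, and let
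$$f_m(\xi)=u_{k_0-m}\big(x_0+\sqrt{2mh}\,\xi\big),\qquad s_m=\frac12\log\frac m{m-1},\qquad F_m=T_{s_m}f_m .$$
Mehler's formula gives
$$F_m(\xi)=v_{k_0-m}\big(x_0+\sqrt{2(m-1)h}\,\xi\big),\qquad\text{so that}\qquad F_m=|F_m|f_{m-1}.$$
Thus Lemma \ref{step} applies with $f=f_m$ and $f'=f_{m-1}$. We define
\begin{equation}\label{Theta}
\Theta(z,m)=\frac{Q_{s_m}(f_m)}{s_m},\qquad d_m=\|f_m-F_m\| .
\end{equation}
We will use that $Q_s/s$ decreases in $s$. For the heat semigroup this was observed and exploited in \cite{LY}.

\begin{lemma}\label{exact}
For $3\le m\le k_0$,
$$\Theta(z,m)-\Theta(z,m-1)\ge\frac{d_{m-1}^2}4+\frac1{s_m}\Big(\int|F_m||f_{m-1}-f_m|^2d\gamma+\|T_{s_m/2}(f_{m-1}-f_m)\|^2\Big).$$
\end{lemma}

\begin{proof}
By \eqref{diss} it suffices to show that
$$\frac{Q_{s_m}(f_{m-1})}{s_m}-\frac{Q_{s_{m-1}}(f_{m-1})}{s_{m-1}}\ge\frac{d_{m-1}^2}4 .$$
Since $1-(1+y)e^{-y}\ge\frac12(1-e^{-y})^2$, for $s<s'$ and $\lambda\ge0$ we have
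$$\frac{1-e^{-s\lambda}}s-\frac{1-e^{-s'\lambda}}{s'}=\int_s^{s'}\frac{1-(1+r\lambda)e^{-r\lambda}}{r^2}\,dr\ge\frac12\Big(\frac1s-\frac1{s'}\Big)(1-e^{-s\lambda})^2 .$$
Take $s=s_m$ and $s'=s_{m-1}$. The function $x\mapsto1/\log\frac x{x-1}$ has derivative at least one, so $1/s-1/s'\ge2$. Also $s'\le2s$, so $1-e^{-s'\lambda}\le2(1-e^{-s\lambda})$. The spectral theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
Monotonicity is contained in Lemma \ref{exact}. Estimate \eqref{compare} follows from \eqref{equiv} and $\frac1{2m}\le s_m\le\frac1m$. By \eqref{pyth}, $d_i^2\ge hP_{(i-1)h}V_{k_0-i}(x_0)$, and summing Lemma \ref{exact} gives \eqref{potential}.
\end{proof}

Comparing with $m=k$, we see that for $0<t_1\le kh\le t_2$
\begin{equation}\label{upper}
\Theta((x,k),m)\le C(n,M,t_1,t_2)\,\ell\qquad\text{for all }x\text{ and }2\le m\le k .
\end{equation}

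\section{Absence of vortices in regions of small energy}

The next lemma says that $\Theta$ loses a definite amount at each scale. As in \cite{LR,BBO,BOS}, we estimate the current through its divergence and its curl, and we bound the potential of the curl by the monotonicity formula.

\begin{lemma}\label{decay}
There are $\delta,c\in(0,1)$ and $q_0$, depending only on $n$, with the following property. Let $z=(x_0,k_0)$, $q_0\le q\le k_0/2$, $p=\lceil\delta q\rceil$ and $\Lambda>0$. Suppose that $\Theta(z,p)\ge\Lambda/2$ and
\begin{equation}\label{morrey}
\Theta((x,k),q)\le\Lambda\Big(1+\frac{|x-x_0|}{\sqrt{qh}}\Big)\qquad\text{for }x\in\R^n,\quad k_0-q\le k\le k_0 .
\end{equation}
Then $\D:=\Theta(z,q)-\Theta(z,p)\ge c\min(1,\Lambda)$.
\end{lemma}

\begin{proof}
Let $R\ge2$ be a large number, to be chosen at the end, and put $\delta=e^{-2R}$. The constants $C$ below do not depend on $R$. Set $\sigma_m=\frac12\log\frac{q-1}m$ and $\sigma_*=\sigma_{p+1}$. We take $q_0$ so large that $R-1\le\sigma_*\le R$ and $p\ge R^2+4$.

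The intervals $I_m=[\sigma_m,\sigma_{m-1}]$, $p+2\le m\le q-1$, have length $s_m$ and fill $[0,\sigma_*]$. Let $F(\xi,\sigma)$ be affine in $\sigma$ on $I_m$, with end values $F_m$ and $F_{m-1}$. We denote by $\|\cdot\|_*$ the norm of $L^2(d\gamma\,d\sigma)$ on $\R^n\times[0,\sigma_*]$. By Lemma \ref{exact}, $\sum_{m=p+1}^{q-1}d_m^2\le4\D$.

\medskip\noindent{\bf Step 1. The current.}
Write
$$F_{m-1}-F_m=T_{s_m}(f_{m-1}-f_m)+(T_{s_{m-1}}-T_{s_m})f_{m-1}.$$
Since $s_{m-1}-s_m\le Cs_m^2$, the spectral theorem and \eqref{pyth} give
\begin{align*}
\|F_{m-1}-F_m\|&\le\|T_{s_m/2}(f_{m-1}-f_m)\|+Cs_md_{m-1}\le C(d_m+d_{m-1}),\\
\|\nabla(F_{m-1}-F_m)\|&\le Cs_m^{-1/2}(d_m+d_{m-1}).
\end{align*}
In particular $\|\p_\sigma F\|_*^2\le C\D$, by Lemma \ref{exact}.

Choose a smooth $\psi$ on $[0,1]$, constant near $0$, with $\psi(r)=r^{-2}$ for $r\ge1/2$. Put
$$\al=\psi(|F|)\,F\times\nabla F,\qquad\al_0=\psi(|F|)\,F\times\p_\sigma F .$$
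On $I_m$, let $\jj$ be the field \eqref{current} associated with $f_m$. By \eqref{grad}, on $I_m$
$$|\al-F_m\times\nabla F_m|\le Cs_m^{-1/2}\big(1-|F_m|+|F_{m-1}-F_m|\big)+C|\nabla(F_{m-1}-F_m)| .$$
Hence, with $Y=\al-\jj$, Lemmas \ref{step} and \ref{exact} yield
\begin{equation}\label{small}
\sum_m\int_{I_m}\|\al-F_m\times\nabla F_m\|^2d\sigma+\|Y\|_*^2+\|\nabla^*\jj\|_*^2+\|\al_0\|_*^2\le C\D .
\end{equation}

Next we bound the tails. Replacing $x_0$ by $x_0+\sqrt{2(m-1)h}\,\xi_1$ translates $F_m$ by $\xi_1$. So \eqref{equiv}, monotonicity and \eqref{morrey} give
$$\int_{B_1(\xi_1)}\frac{1-|F_m|}{s_m}\,d\xi\le C\Lambda(1+|\xi_1|).$$
By \eqref{grad} it follows that, for every $\sigma$,
\begin{equation}\label{tail}
\|\al\|^2\le C\Lambda,\qquad\int_{|\xi|>R}|\al|^2d\gamma\le C\Lambda/R .
\end{equation}

\medskip\noindent{\bf Step 2. The curl.}
Let $J_{li}=\p_l\al_i-\p_i\al_l$ and $K=\p_\sigma\al-\nabla\al_0$. These are the components of the pull-back by $F$ of a smooth two-form supported in the disc of radius $1/2$. On $I_m$ define
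$$b=s_m^{-1}T_{s_m}\big[(1-|F_m|)^2\big],\qquad\text{so that}\qquad\iint b\,d\gamma\,d\sigma\le4\D .$$

We claim that $s_mb\ge C^{-1}$ at the points of $B_{2R}\times I_m$ where $|F|\le1/2$. For $|\xi|\le2R$ the kernels of $T_{s_m}$ and $T_{s_{m-1}}$ are Gaussians of variance comparable to $s_m$, centered within $C\sqrt{s_m}$ of $\xi$. Fix a large $L$, and suppose that $s_mb(\xi)$ is sufficiently small. Since $F_m$ is $s_m^{-1/2}$-Lipschitz, $1-|F_m|$ is then uniformly small on $B(\xi,L\sqrt{s_m})$. By \eqref{grad}, $F_m$ and $f_{m-1}$ are almost equal to $F_m(\xi)$ on this ball. Thus $F_{m-1}(\xi)$ is close to $F_m(\xi)$, and $|F(\xi,\sigma)|>1/2$. This proves the claim, and with it
\begin{equation}\label{JK}
|J|\le Cb,\qquad|K|\le C\sqrt b\,|\p_\sigma F|\qquad\text{on }B_{2R}.
\end{equation}

We now show that
\begin{equation}\label{U}
U(\xi,\sigma):=\int_0^\sigma T_{\sigma-\sigma'}\big[1_{B_{2R}}b(\cdot,\sigma')\big](\xi)\,d\sigma'\le CR\Lambda .
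\end{equation}
By the maximum principle we may assume $|\xi|\le2R$. Let $\sigma\in I_{m_0}$, and let $\sigma'\in I_m$ with $\sigma'\le\sigma$. Put $r=\sigma-\sigma'+s_m$ and $\kappa=(m-1)e^{-2r}$. Then $m_0-3\le\kappa\le m_0$ and $m-1-\kappa\ge1/2$. In the original variables,
$$T_r\big[(1-|F_m|)^2\big](\xi)=h\,P_{(m-1-\kappa)h}V_{k_0-m}\big(x_0+\sqrt{2\kappa h}\,\xi\big).$$
The point on the right is within $C\sqrt h$ of $x_1=x_0+\sqrt{2m_0h}\,\xi$. One has $g_t(\cdot-y)\le Cg_{t'}$ whenever $t\ge h/2$, $h\le t'-t\le4h$ and $|y|\le C\sqrt h$. Therefore, by \eqref{potential} and \eqref{morrey},
$$U(\xi,\sigma)\le C\sum_{m=m_0}^{q-1}h\,P_{(m-m_0+3)h}V_{k_0-m}(x_1)\le C\,\Theta\big((x_1,k_0-m_0+4),q\big)\le CR\Lambda .$$

\medskip\noindent{\bf Step 3. A linear equation.}
Let $\chi(\xi)$ be a cutoff function, equal to one on $B_R$ and supported in $B_{2R}$, with $|\nabla\chi|\le1$. Set $\beta=\chi\al$. From $\p_i\p_l^*=\p_l^*\p_i+\delta_{il}$ we get
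$$(N+1)\beta_i=\p_i\nabla^*\beta+\sum_l\p_l^*(\p_l\beta_i-\p_i\beta_l).$$
Consequently
\begin{equation}\label{linear}
\p_\sigma\beta+(N+1)\beta=\nabla\nabla^*(\chi Y)+\nabla G+\nabla^*(\nabla\chi\wedge\al)-\al_0\nabla\chi+\nabla^*(\chi J)+\chi K,
\end{equation}
where $G=\chi\al_0+\chi\nabla^*\jj-\nabla\chi\cdot\jj$. We split $\beta$ into three parts.

Expansion in Hermite polynomials shows that a solution of $\p_\sigma w+(N+1)w=\mathcal R$ satisfies
$$\|w\|_*\le\|w(0)\|+\|(N+1)^{-1}\mathcal R\|_* .$$
It also shows that $(N+1)^{-1}\p_i\p_l^*$, $(N+1)^{-1}\p_i$ and $(N+1)^{-1}\p_l^*$ are bounded on $L^2(\gamma)$. By \eqref{small}, \eqref{tail} and $\sigma_*\le R$, the part $\beta_1$ produced by the initial value and by the first four terms of \eqref{linear} satisfies $\|\beta_1\|_*^2\le C(\Lambda+\D)$.

The part produced by $\nabla^*(\chi J)$ is $\beta_2=\nabla^*\Psi$, where $\p_\sigma\Psi+(N+2)\Psi=\chi J$ and $\Psi(0)=0$. By \eqref{JK}, $|\Psi|\le CU$. The energy inequality and \eqref{U} give
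$$\|\beta_2\|_*^2\le C\int\langle\Psi,(N+2)\Psi\rangle\,d\sigma\le C\int\langle\Psi,\chi J\rangle\,d\sigma\le CR\Lambda\D .$$

For the part $\beta_3$ produced by $\chi K$, Duhamel's formula, \eqref{JK} and the Cauchy--Schwarz inequality give
$$|\beta_3|^2\le CU\int_0^\sigma e^{-2(\sigma-\sigma')}T_{\sigma-\sigma'}|\p_\sigma F(\cdot,\sigma')|^2d\sigma' .$$
Hence $\|\beta_3\|_*^2\le CR\Lambda\D$. Using \eqref{tail} once more, we conclude that
\begin{equation}\label{alpha}
\|\al\|_*^2\le C(\Lambda+\D+R\Lambda\D).
\end{equation}

\medskip\noindent{\bf Step 4. Conclusion.}
By \eqref{grad},
\begin{align*}
|\nabla F_m|^2&=|F_m\times\nabla F_m|^2+|F_m\cdot\nabla F_m|^2+(1-|F_m|^2)|\nabla F_m|^2\\
&\le|F_m\times\nabla F_m|^2+Cs_m^{-1}(1-|F_m|)^{3/2}.
\end{align*}
Also $\int(1-|F_m|)^{3/2}d\gamma\le d_m(s_m\Lambda)^{1/2}$. Combining this with \eqref{equiv}, \eqref{small} and \eqref{alpha}, we find
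$$\frac{R-1}2\,\Lambda\le\sum_ms_m\Theta(z,m)\le C\big(\|\al\|_*^2+\D+\sqrt{R\Lambda\D}\,\big)\le C_1\big(\Lambda+R\D+R\Lambda\D\big).$$
The constant $C_1$ does not depend on $R$. Choosing $R\ge4C_1+2$ gives $\Lambda\le R(1+\Lambda)\D$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clear}]
Let $\Lambda_j=2^{-j}\eta\ell$, and let $\mathcal U_j$ be the set of points at distance more than $jh^{1/16}$ from the complement of $\mathcal U$. Put $q^{(0)}=[h^{-3/4}]$. Obtain $q^{(j+1)}$ from $q^{(j)}$ by applying the map $q\mapsto\lceil\delta q\rceil$ exactly $n_j=[\max(1,\Lambda_j)/c]+1$ times. Stop at the first index $j_*$ with $\Lambda_{j_*}\le1/\ell$.

Then $j_*\le C\log\ell$ and $\sum_{j<j_*}n_j\le2\eta\ell/c+C\log\ell$. If $\eta$ is small, depending only on $n$, it follows that $q^{(j_*)}\ge h^{-1/2}\ge q_0$ for small $h$.

We prove by induction that $\Theta((x,k),q^{(j)})\le\Lambda_j$ whenever $(x,kh)\in\mathcal U_j$. For $j=0$ this follows from the hypothesis and monotonicity. Assume it for some $j<j_*$, and let $z=(x_0,k_0)$ with $(x_0,k_0h)\in\mathcal U_{j+1}$.

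Condition \eqref{morrey} holds with $\Lambda=\Lambda_j$ for every $q\le q^{(j)}$. Indeed, if $|x-x_0|\le\frac12h^{1/16}$, then $(x,kh)\in\mathcal U_j$. Otherwise the right-hand side of \eqref{morrey} is at least $h^{-1/16}/(2\ell)$, and \eqref{upper} applies.

If $\Theta(z,q^{(j+1)})>\Lambda_j/2$, then Lemma \ref{decay} can be applied $n_j$ times. It shows that $\Theta(z,\cdot)$ loses more than $\Lambda_j$, which is impossible. This completes the induction.

By monotonicity and \eqref{compare}, $P_h(1-|v_{k-2}|)(x)\le1/\ell$ for $(x,kh)\in\mathcal U_{j_*}$. Since $v_{k-2}$ is $h^{-1/2}$-Lipschitz, the conclusion follows.
\end{proof}

\section{Diffusion of unit vector fields and first variation}

Localized energy inequalities for thresholding in codimension one appear in \cite{LO2}. Here both identities come from the first three moments of one function.

\begin{proof}[Proof of Proposition \ref{expansion}]
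Let $w(x,z)=|u_{k+1}(x)-u_k(x+z)|^2=2-2u_{k+1}(x)\cdot u_k(x+z)$. Differentiating the heat kernel and using $u_{k+1}\cdot\nabla v_k=\nabla|v_k|$ a.e., we obtain
\begin{gather*}
\int g_hw\,dz=2he_k,\qquad\int z\,g_hw\,dz=4h^2\nabla e_k,\\
\int z\otimes z\,g_hw\,dz=4h^2e_kI+8h^2S_k .
\end{gather*}
One has $|z|^ig_h\le Ch^{i/2}g_{2h}$ for $i=2,3$. By \eqref{pyth} and the spectral theorem,
$$\iint g_{2h}w\le2\|u_{k+1}-u_k\|^2+4Q_{2h}(u_k)\le ChM\ell .$$
Hence $\iint|z|^ig_hw\le Ch^{1+i/2}M\ell$. The case $i=2$ bounds $S_k$, and the case $i=3$ bounds the Taylor remainders below.

We have
$$|v_{k+1}|-|v_k|=\tfrac12h^2|v_{k+1}||D_k|^2+u_k\cdot v_{k+1}-u_{k+1}\cdot v_k .$$
By the symmetry of the kernel and Taylor's formula,
\begin{align*}
\int\phi\,(u_k\cdot v_{k+1}-u_{k+1}\cdot v_k)&=-\frac12\iint\big(\phi(x+z)-\phi(x)\big)g_hw\\
&=h^2\int(e_kI-2S_k):\nabla^2\phi+O(h^{5/2}\ell).
\end{align*}
This proves \eqref{localenergy}. Similarly,
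\begin{align*}
\int u_{k+2}\cdot(X\cdot\nabla)v_{k+1}&=h\int e_{k+1}\dv X,\\
-\int u_k\cdot(X\cdot\nabla)v_{k+1}&=-\frac1{4h}\iint z\cdot X(x+z)\,g_hw\\
&=-2h\int S_k:\nabla X+O(h^{3/2}\ell).
\end{align*}
Adding these two identities gives \eqref{firstvar}.
\end{proof}

\section{Convergence to a Brakke flow}

We regard a sequence indexed by $k$ as a function of time, constant on each interval $[kh,(k+1)h)$. By \eqref{localenergy}, for every smooth $\phi\ge0$ there is $C_\phi$ such that $\int\phi\,d\mu_t^h-C_\phi t$ is nonincreasing in $t$, up to an error $o(1)$. By Helly's theorem, along a subsequence $\mu_t^h\to\mu_t$ for every $t\ge0$. Set $d\mu=d\mu_t\,dt$.

Passing to a further subsequence, we may assume that, as measures on $\T^n\times(0,\infty)$,
\begin{gather*}
\frac{V_k}\ell\to\lambda,\qquad\frac{\p_iv_k\cdot\p_jv_k}\ell\to\Sigma_{ij},\\
\frac{|v_{k+1}||D_k|^2}{2\ell}\to\omega,\qquad\frac{|v_{k+2}|\,D_{k+1}\cdot\p_iv_k}\ell\to\mm_i .
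\end{gather*}
These sequences are locally bounded in $L^1$, by \eqref{grad} and by \eqref{localenergy} with $\phi=1$. Clearly $\lambda\le\mu$, $\Sigma\ge0$ and $\tr\Sigma\le\mu$. For every $X\in\R^n$, Young's inequality gives
\begin{equation}\label{young}
2X\cdot\mm\le2\Sigma(X,X)+\omega .
\end{equation}

\subsection{The concentration set}
Let
$$\Sg=\big\{(x,t):\ t>0,\ \ \tau P_\tau\mu_{t-\tau}(x)\ge\eta/4\ \text{ for all }\tau\in(0,t)\big\}.$$
This set is closed in $\T^n\times(0,\infty)$. By \eqref{compare}, monotonicity and Proposition \ref{clear},
\begin{equation}\label{regular}
|v_k|\to1\quad\text{locally uniformly outside }\Sg .
\end{equation}
From now on, constants may depend on $M$ and on a compact interval of positive times. By \eqref{compare} and \eqref{upper},
\begin{equation}\label{updens}
\mu_t(B_r(x))\le Cr^{n-2}\qquad\text{for }r\le1 .
\end{equation}
This bounds the Gaussian tails in the definition of $\Sg$. Hence there are $L,c>0$ such that, for $(x,t)\in\Sg$ and small $r$,
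\begin{equation}\label{lowdens}
\mu_{t'}(B_{Lr}(x))\ge cr^{n-2}\qquad\text{for }t-2r^2\le t'\le t-r^2 .
\end{equation}
So if we tile space-time by boxes of side $r$ in space and $r^2$ in time, at most $Cr^{-n}$ of them meet $\Sg$ in the given time interval. In particular $\Sg$ has Lebesgue measure zero.

The next lemma plays the role of the vanishing of the discrepancy in \cite{Ilmanen}. Put $\rho_k=\|u_k-v_k\|^2/h$.

\begin{lemma}\label{vanish}
For every $T>0$ one has $\sum_{kh\le T}h\rho_k=o(\ell)$ and $\sum_{kh\le T}h\|\nabla|v_k|\|^2=o(\ell)$. Moreover $\tr\Sigma=\mu$, and $S_k/\ell\to\Sigma$ in distributions.
\end{lemma}

\begin{proof}
We first show that $\lambda=0$. Since $V_k=(1-|v_k|)e_k$, by \eqref{regular} the measure $\lambda$ is carried by $\Sg$. Suppose that its restriction to a compact interval of positive times has mass $\lambda_0>0$, and keep the name $\lambda$ for this restriction. By \eqref{potential} and \eqref{upper},
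\begin{equation}\label{capacity}
\iint_{t'<t}g_{t-t'}(x-x')\,d\lambda(x',t')\,d\lambda(x,t)<\infty,
\end{equation}
where $g$ is periodized.

By the Cauchy--Schwarz inequality, the pairs of points lying in a common box of the tiling have $\lambda\otimes\lambda$ measure at least $c\lambda_0^2r^n$. By \eqref{updens}, those with $|t-t'|\le\e r^2$ have measure at most $C\e\lambda_0r^n$. Fix $\e$ small. Then the pairs with $\e r^2<t-t'\le r^2$ contribute to \eqref{capacity} a positive amount independent of $r$. Summing over $r=\e^{j/2}$ gives a contradiction, so $\lambda=0$.

The contribution of the times $t\le t_1$ to $\iint V_k$ is at most $(t_1+h)M\ell$. Thus $\iint V_k=o(\ell)$ on $[0,T]$. The first claim now follows from \eqref{pyth} and \eqref{global}. The second follows from \eqref{grad}, which gives $|\nabla|v_k||^2\le C\sqrt{V_ke_k}$.

By \eqref{grad} and \eqref{equiv}, $|\nabla v_k|^2\le e_k$ and $\int e_k\le\|\nabla v_k\|^2+2\rho_k$. So $\tr\Sigma=\mu$. Finally,
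$$(S_k)_{ij}=\p_iv_k\cdot\p_jv_k+\tfrac12\p_i\p_j(1-|v_k|^2)-(u_{k+1}-v_k)\cdot\p_i\p_jv_k .$$
Here $\|1-|v_k|^2\|_{L^1}\le2hM\ell$. Since $\|\nabla^2v_k\|^2\le C\ell/h$, the last term has $L^1$ norm at most $C\sqrt{\rho_k\ell}$.
\end{proof}

\begin{lemma}\label{limit}
For every smooth $X(x,t)$ with compact support in $t>0$,
\begin{equation}\label{limvar}
\int\nabla X:(I\,d\mu-2\,d\Sigma)=\int X\cdot d\mm .
\end{equation}
For every smooth $\phi(x,t)\ge0$ and $0\le t_1<t_2$,
\begin{equation}\label{limenergy}
\int\phi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{\T^n\times(t_1,t_2)}\Big(\p_t\phi\,d\mu-\phi\,d\omega-\nabla^2\phi:(I\,d\mu-2\,d\Sigma)\Big),
\end{equation}
with equality if $t_1>0$ and $\omega$ gives no mass to the times $t_1,t_2$.
\end{lemma}

\begin{proof}
Summing \eqref{localenergy} and using Lemma \ref{vanish} gives \eqref{limenergy}. For \eqref{limvar} we have to identify the limit of the left-hand side of \eqref{firstvar}.

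Let $G_k=\nabla P_{h/2}u_{k+1}$. Then $\nabla v_{k+1}=P_{h/2}G_k$, $\|G_k\|^2\le C\ell$, and
$$\|G_k-P_{h/2}\nabla v_k\|=\|\nabla P_{h/2}(u_{k+1}-v_k)\|\le C\sqrt{\rho_k}.$$
The commutator of $P_{h/2}$ with multiplication by $X$ has norm $O(\sqrt h)$ on $L^2$. By \eqref{pyth}, $h\|D_k\|^2\le C(\rho_k+\rho_{k+1})$. Moving $P_{h/2}$ onto $D_k$ twice, we find
$$\Big|\int D_k\cdot(X\cdot\nabla)v_{k+1}-\int P_hD_k\cdot(X\cdot\nabla)v_k\Big|\le C\sqrt{\rho_k+\rho_{k+1}}\,\big(\sqrt\ell+\|P_{h/2}D_k\|\big).$$
By \eqref{global}, $\sum h\|P_{h/2}D_k\|^2\le C\ell$. So the time integral of this error is $o(\ell)$. Next,
$$P_hD_k=\frac{v_{k+2}-v_k}h=|v_{k+2}|D_{k+1}+\frac{|v_{k+2}|-|v_k|}h\,u_{k+1}.$$
The product of the last term with $\nabla v_k$ is bounded by $|P_hD_k|\,|\nabla|v_k||$. Its integral in space and time is $o(\ell)$ by Lemma \ref{vanish}. The remaining term converges to $\mm$ after division by $\ell$.
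\end{proof}

\subsection{The diffuse part}
Let $v(x,t)$ be the piecewise affine interpolation in time of the values $v(\cdot,kh)=v_k$. By \eqref{grad} and \eqref{global},
\begin{equation}\label{GL}
\sup_t\int\Big(|\nabla v|^2+\frac{(1-|v|^2)^2}h\Big)dx+\iint|\p_tv|^2\le CM\ell .
\end{equation}
We may assume that $v\times\nabla v/\sqrt\ell$ and $v\times\p_tv/\sqrt\ell$ converge weakly in $L^2_{loc}$, to $a$ and $a^0$ respectively.

\begin{lemma}\label{diffuse}
One has $a=P_ta_0$ for a curl free $a_0\in L^2$. Outside $\Sg$, $\Sigma=a\otimes a\,dx\,dt$.
\end{lemma}

\begin{proof}
By \eqref{GL} and the theorem of Section 2.1, the space-time Jacobians of $v$ are precompact in distributions. They equal $\frac12d(v\times dv)$. Dividing by $\sqrt\ell$, we see that $a$ is curl free and $\p_ta=\nabla a^0$.

Let $\jj_k$ be the field \eqref{current} associated with $u_k$ and $P_h$. Then $\dv\jj_k=u_k\times v_k/h$, and by \eqref{global} the function $\dv\jj_k/\sqrt\ell$ is bounded in $L^2(dx\,dt)$. By \eqref{grad}, \eqref{pyth} and \eqref{current}, on the $k$-th time interval
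$$\|v\times\nabla v-v_k\times\nabla v_k\|^2+\|v_k\times\nabla v_k-\jj_k\|^2\le C\rho_k .$$
So $\jj_k/\sqrt\ell\rightharpoonup a$. On the same interval $v\times\p_tv=|v_k|\dv\jj_{k+1}$, and $|v_k|\to1$ in $L^2$. Hence $a^0=\dv a$ and $\p_ta=\Delta a$. Since $a$ is bounded in $L^2(\T^n)$ uniformly in $t$, it has the stated form.

Consider a small cylinder whose closure misses $\Sg$. By \eqref{regular} and \eqref{grad}, $\sqrt h\,|\nabla v_k|\to0$ uniformly near it. Hence $v_{k+1}-v_k\to0$ and $|v|\to1$ uniformly on the cylinder. Write $v=|v|e^{i\varphi}$ there.

After subtracting constants, $\varphi/\sqrt\ell$ is bounded in $H^1$ in space and time. Along a subsequence it converges strongly in $L^2$ to some $\Phi$ with $\nabla\Phi=a$. For a cutoff function $\chi$,
$$\frac1\ell\iint\chi\,\nabla\varphi\cdot\jj_k=-\frac1\ell\iint\varphi\,(\chi\dv\jj_k+\nabla\chi\cdot\jj_k)\longrightarrow\iint\chi|a|^2 .$$
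Since $(\nabla\varphi-\jj_k)/\sqrt\ell\to0$ in $L^2$, the convergence of $\nabla\varphi/\sqrt\ell$ to $a$ is locally strong. The same then holds for $v_k\times\nabla v_k/\sqrt\ell$. By Lemma \ref{vanish}, $\nabla|v_k|$ does not contribute to $\Sigma$, and the claim follows.
\end{proof}

\subsection{The concentrated part}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $\nu=\mu|_\Sg$. Since $\Sg$ is Lebesgue null, Lemmas \ref{vanish} and \ref{diffuse} give
$$\mu=|a|^2dx\,dt+\nu,\qquad\Sigma=a\otimes a\,dx\,dt+B\nu,\qquad B\ge0,\quad\tr B=1 .$$
Set $A=I-2B$ and $\nu_t=\mu_t-|a(\cdot,t)|^2dx$. Then $\nu_t\ge0$ for a.e.\ $t$. By \eqref{limenergy}, $\mu_t\ge\lim_{t'\downarrow t}\mu_{t'}$, so $\nu_t\ge0$ for every $t\ge0$. In particular $a_0=0$ if $\mu_0$ is singular. By \eqref{lowdens}, $\Sg$ is the support of $\nu$ in $t>0$, and \eqref{regular} gives statement (2).

\medskip\noindent{\bf Step 1. Removing the diffuse part.}
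The field $a$ is curl free and caloric. So it satisfies \eqref{limvar} and \eqref{limenergy} with equality, when $\mu,\Sigma,\mm,\omega$ are replaced by $|a|^2$, $a\otimes a$, $2a\dv a$, $2(\dv a)^2$.

Subtract these identities. Outside $\Sg$ we find that $\mm=2a\dv a$ and $\omega=2(\dv a)^2$. By \eqref{young}, $\mm|_\Sg$ is absolutely continuous with respect to $\nu$. Write $\mm|_\Sg=-H\nu$ and $\omega_0=\omega|_\Sg$. Then for a.e.\ $t$ and all smooth $X$,
\begin{equation}\label{H}
\int A:\nabla X\,d\nu_t=-\int H\cdot X\,d\nu_t .
\end{equation}
Moreover
\begin{equation}\label{nu}
\int\phi\,d\nu_t\Big|_{t_1}^{t_2}\le\int_{\T^n\times(t_1,t_2)}\Big((\p_t\phi+H\cdot\nabla\phi)\,d\nu-\phi\,d\omega_0\Big),
\end{equation}
with equality for a.e.\ $t_1,t_2$. Finally, \eqref{young} shows that $\nu$-a.e.
\begin{equation}\label{young2}
-2X\cdot H\le2B(X,X)+\frac{d\omega_0}{d\nu}\qquad\text{for all }X\in\R^n .
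\end{equation}
Since $B\le I$, this gives $|H|^2\nu\le2\omega_0$.

\medskip\noindent{\bf Step 2. Positive density.}
Let $\mathcal C_r=B_r(x)\times(t-r^2,t+r^2)$. We claim that $\omega(\mathcal C_r)=o(r^{n-2})$ at $\nu$-a.e.\ $(x,t)$.

Consider the points, in a compact time interval, where $\limsup r^{2-n}\omega(\mathcal C_r)>\e$. By Vitali's lemma they are covered by the fivefold enlargements of disjoint cylinders of radii $r_i\le r_0$ with $\sum r_i^{n-2}\le C/\e$. By \eqref{updens} their $\nu$-measure is at most $C\sum r_i^n\le Cr_0^2/\e$. Letting $r_0\to0$ proves the claim.

Take such a point $(x,t)\in\Sg$, with $t$ outside the null set of exceptional times in \eqref{nu}. Use the equality in \eqref{nu} between a time $t'\in[t-2r^2,t-r^2]$ and $t$. Choose $\phi$ equal to one on $B_{Lr}(x)$ and supported in $B_{2Lr}(x)$, where we may assume $L\ge1$. By \eqref{updens} and \eqref{lowdens},
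$$\nu_t(B_{2Lr}(x))\ge cr^{n-2}-Cr^n-\omega(\mathcal C_{2Lr})-\frac Cr\big(r^n\omega(\mathcal C_{2Lr})\big)^{1/2}\ge\frac c2\,r^{n-2}$$
for small $r$. Thus, for a.e.\ $t$, the lower $(n-2)$-density of $\nu_t$ is positive $\nu_t$-a.e.

\medskip\noindent{\bf Step 3. Rectifiability.}
We follow the argument of Ambrosio and Soner \cite{AS}. Fix a time $t$ at which \eqref{H} and Step 2 hold. Let $x$ be a point of positive lower density which is a Lebesgue point of $A$ and $|H|$ for $\nu_t$.

The rescaled measures $r^{2-n}\nu_t(x+r\,\cdot)$ have a subsequential limit $\bar\nu\ne0$, and $\bar\nu(B_R)\le CR^{n-2}$ for all $R$. By \eqref{H}, $A(x)\nabla\bar\nu=0$. So $\bar\nu$ is invariant under translations in the range of $A(x)$, and the growth bound forces $\operatorname{rank}A(x)\le n-2$.

Hence $B(x)$ has the eigenvalue $1/2$ at least twice. Since $B\ge0$ and $\tr B=1$, the matrix $2B(x)$ is an orthogonal projection of rank two. Consequently $A(x)$ is the projection onto an $(n-2)$-plane.

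The measure $\nu_t$ and these planes define a varifold. It has positive density and, by \eqref{H}, bounded first variation. By Allard's theorem \cite{Allard}, \cite[Theorem 42.4]{Simon}, a varifold with these two properties is rectifiable.

Now \eqref{young2} reads $-2X\cdot H\le|X^\perp|^2+d\omega_0/d\nu$ for all $X$. Therefore $H$ is normal and $|H|^2\nu\le\omega_0$. Inserting this in \eqref{nu} gives \eqref{brakke} and proves (1).

\medskip\noindent{\bf Step 4. The vortex cycles.}
One has $|\nabla v_k|^2+\kappa(1-|v_k|^2)^2/h\le(1+4\kappa)e_k$ for every $\kappa>0$. By the theorem of Section 2.1, for each $t$ the Jacobians of $v_{[t/h]}$ are precompact. Every limit has the form $\pi Z_t$, where $Z_t$ is an integral cycle with $\|Z_t\|\le\mu_t$. Since $\|Z_t\|$ is singular, $\|Z_t\|\le\nu_t$.

Suppose that the Jacobians converge at $t_1$ and $t_2$, and let $l=\sqrt{t_2-t_1}$. Reparametrize the restriction of $v$ to $[h[t_1/h],h[t_2/h]]$ linearly over $[0,l]$. Extend it to $[-l,2l]$ so that it is constant in time on the two added intervals. By \eqref{GL}, the resulting map has space-time energy at most $CMl\,\ell$.

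Its Jacobians converge, along a subsequence, to $\pi$ times a boundaryless integral current of mass at most $CMl$. This current is the cylinder over $Z_{t_1}$ on $(-l,0)$ and over $Z_{t_2}$ on $(l,2l)$. Restricting it to $(-l/2,3l/2)$ and projecting to $\T^n$, we see that $Z_{t_2}-Z_{t_1}$ bounds an integral current of mass at most $CMl$.

Choose the subsequence so that the Jacobians converge at all rational times. By the last estimate, the limit is then unique at every time. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Let $d=\dist(\cdot,\Gamma)$. Treating separately the points with $d\le2|z|$, we get
$$\int|u_0(x+z)-u_0(x)|^2dx\le\int_{\{d>|z|\}}|(z\cdot\nabla)u_0|^2dx+C|z|^2 .$$
Integrating against $g_h(z)/2h$ gives $E_h(u_0)\le\ell\,\Ha^{n-2}(\Gamma)+C$. Since $u_0\in W^{1,1}$, we have $v_0\times\nabla v_0\to u_0\times\nabla u_0$ in $L^1$, and so $Z_0=\Gamma$. The inequality $\|Z_0\|\le\mu_0$ then forces $\mu_0=\Ha^{n-2}|_\Gamma$. Hence $a_0=0$ and $\mu_t=\nu_t$.

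The last assertion follows by a standard argument (compare \cite{BOS,LY}). Take a smooth $\phi$ equal to $\frac12\dist(\cdot,\Gamma_t)^2$ near $\Gamma_t$ and positive elsewhere. Near $\Gamma_t$, the Hessian of $\phi$ has the eigenvalue $1$ twice, and its other eigenvalues add up to $\p_t\phi+O(\phi)$. Hence $\p_t\phi-A:\nabla^2\phi\le C\phi$ for every projection $A$ of rank $n-2$. By \eqref{brakke}, \eqref{H} and Gronwall's lemma, $\nu_t$ is supported in $\Gamma_t$.

The constancy theorem and the continuity of $Z_t$ give $Z_t=\Gamma_t$, so $\nu_t\ge\Ha^{n-2}|_{\Gamma_t}$. Testing \eqref{H} with normal fields shows that $H$ is the mean curvature of $\Gamma_t$. Then \eqref{brakke} with $\phi=1$ gives $\nu_t(\T^n)\le\Ha^{n-2}(\Gamma_t)$, and the two measures coincide.
\end{proof}

\end{document}
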